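\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the linear threshold for random jigsaw puzzles]
{A short proof of the linear threshold for uniqueness of solutions to random jigsaw puzzles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60C05}

\begin{abstract}
In the random jigsaw puzzle of Mossel and Ross, an $n\times n$ board is cut into
square pieces, and each cut receives one of $q$ shapes at random. Martinsson proved
that, with high probability, the puzzle has essentially different solutions if
$2\leq q\leq \frac{2}{\sqrt e}n$, has essentially one solution if
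$q\geq(2+\varepsilon)n$, and has exactly one solution up to rotation if
$q=\omega(n)$. We give a short, self-contained proof of this theorem. For the second
statement, which is the difficult one, we examine a supposed second solution in a
window whose size is chosen by the pigeonhole principle. The main union bound then
becomes a single geometric series.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{jigsaw puzzle} consists of $n^2$ unit square \emph{pieces}, to be placed on
the cells of an $n\times n$ board. Each of the four \emph{sides} of a piece has one of
$q$ shapes, called \emph{jigs}. An involution $\iota$ of $\{1,\dots,q\}$ tells us which
jigs fit together: $j$ fits $\iota(j)$ and nothing else. We allow any $\iota$. When it
is the identity, jigs may be thought of as colors, so \emph{edge-matching puzzles}
are included in everything below.

The following random model is due to Mossel and Ross \cite{MR} for colors, and to
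Bordenave, Feige and Mossel \cite{BFM} for jigs. Start with the pieces lying on the
board. This arrangement is the \emph{planted assembly}, and the $2n(n+1)$ unit
segments that bound its pieces are its \emph{edges}. An edge on the boundary of the
board carries one side of a piece. Any other edge carries two sides, which we call
\emph{partners}. Independently for each edge, give one of its sides a uniformly random
jig $j$, and give the partner, if there is one, the jig $\iota(j)$. The outcome is
called a \emph{carving}. All $q^{2n(n+1)}$ carvings are equally likely.

An \emph{assembly} puts one piece on each cell of the board, where pieces may be
rotated but not turned over. It is a \emph{solution} if all touching sides fit, and in
that case it displays a carving of the board. Two solutions are \emph{similar} if the
carvings they display agree up to a rotation of the board. In other words, we do not
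count it as a real change to rotate the whole puzzle, to exchange duplicate pieces, or
to turn a rotationally symmetric piece into an identical position.

Mossel and Ross asked how large $q$ has to be for the solution to be unique. They
showed that $q=\omega(n^2)$ suffices with high probability, and that $q=o(n^{2/3})$
does not. Bordenave, Feige and Mossel \cite{BFM} and, independently, Nenadov, Pfister
and Steger \cite{NPS} lowered the sufficient condition to $q\geq n^{1+\varepsilon}$.
That the threshold is linear was shown by Martinsson \cite{Mar} and, independently, by
Balister, Bollob\'as and Narayanan \cite{BBN}. The latter authors treat colored pieces
that cannot be rotated, and prove reconstructibility for $q\geq 10^{40}n$. Our purpose
is to give a simpler proof of Martinsson's theorem, with its constants.

\begin{theorem}[Martinsson \cite{Mar}]\label{thm:main}
Fix $\varepsilon>0$ and let $n\to\infty$. With high probability, a random jigsaw or
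edge-matching puzzle has the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $2\leq q\leq \frac{2}{\sqrt e}n$, then it has two solutions that are not
similar.
\item If $q\geq(2+\varepsilon)n$, then any two of its solutions are similar.
\item If $q=\omega(n)$, then its only solutions are the four rotations of the planted
assembly.
\end{enumerate}
\end{theorem}

The threshold for similarity is conjectured in \cite{Mar} to lie at
$\frac{2}{\sqrt e}n+o(n)$. Locating it is still listed as an open problem in
\cite{GGJ}, and we do not settle it here.

Almost all the work is in part $(ii)$. The proof in \cite{Mar} first reduces to
solutions with very few repeated jigs in every small window. It then enumerates planar
contours by means of Euler's formula, and treats small and large contours separately,
the large ones through an isoperimetric optimization. The proof in \cite{BBN} also
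rests on isoperimetry, with separate estimates for small and large templates. We need
none of these steps. Our only isoperimetric input is that a set of two or more cells
has perimeter at least six.

In outline, the argument is as follows. Group the pieces in a small window of a
solution into clusters that hang together in the planted assembly. A cluster can be
chosen in $4n^2$ ways, and each planted edge at which it has been cut and reattached
costs a factor $q^{-1/2}$. A lone piece therefore has weight $4n^2/q^2<1$, while a
larger cluster has at least six such edges and weight $O(1/n)$. The exceptions are the
clusters on the rim of the window, some of whose sides face nothing. We make two
observations. First, if the window is enlarged one layer at a time, it soon reaches a
size at which the rim is negligible. Second, the positions of the lone pieces need
not be counted, as they are determined by the other clusters. The remaining choices
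can then be counted very crudely.

Several ingredients come from earlier work. Clusters, and the estimate in
Lemma~\ref{lem:prob}, are versions of the tiles and constraint graphs of \cite{BFM};
see also \cite{BBN,NPS}. From \cite{Mar} we take the removal of misplaced duplicates
and the plan of handling the outer layers with bounded windows and a restricted
supply of pieces. Our choice of window is the standard ball-growing argument, used for
instance in \cite{Awe,LR}. The short arguments for $(i)$ and $(iii)$ are those of
\cite{Mar} (compare \cite{BBN} and \cite{NPS}, respectively) and are included for
completeness. No result of these papers is assumed.

Part $(i)$ is proved in Section~\ref{sec:i}, and $(iii)$ is deduced from $(ii)$ in
Section~\ref{sec:iii}. Section~\ref{sec:prelim} sets up the counting needed for
$(ii)$, and Section~\ref{sec:ii} completes the proof.

\section{Proof of Theorem 1.1, part $(i)$}\label{sec:i}

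Write $N=n^2$. The \emph{box} of a carving is the multiset of its pieces, each taken up
to rotation. By Burnside's lemma, the number of kinds of pieces is
$T=\frac14(q^4+q^2+2q)\leq\frac14q^2(q^2+2)$. So the number of boxes is at most
\[
\binom{T+N-1}{N}\leq\left(\frac{e(T+N)}{N}\right)^{N}.
\]
Any carving with the same box as a given puzzle is displayed by a solution of that
puzzle. Hence each box comes from at most four carvings for which all solutions are
similar. Dividing by the number $q^{2N+2n}$ of carvings, we get
\[
\mathbb P(\text{all solutions are similar})\leq 4q^{-2n}f(q)^N,
\quad\text{where } f(q)=\frac{e(q^2+2)}{4N}+\frac{e}{q^2}.
\]
The function $f$ is convex. For large $n$ it is at most $1+4/N$ both at $q=2$ and at
$q=\frac{2}{\sqrt e}n$, and so also in between. The probability is therefore at most
$4e^4q^{-2n}=o(1)$. \qed

\section{Proof of Theorem 1.1, $(ii)$ implies $(iii)$}\label{sec:iii}

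\begin{proposition}\label{prop:dupes}
If $q=\omega(n)$, then with high probability no piece is rotationally symmetric and no
two pieces are duplicates.
\end{proposition}

\begin{proof}
A given piece is symmetric with probability $q^{-2}$. Two given pieces, in a given
relative orientation, agree with probability $q^{-4}$ if they are not planted
neighbors. If they are neighbors, the probability is at most $q^{-3}$, since three
sides of the second are independent of the first. The union bound gives
$n^2q^{-2}+2n^4q^{-4}+8n^2q^{-3}=o(1)$.
\end{proof}

In the absence of such pieces, similar solutions differ only by a rotation of the
board. Thus $(iii)$ follows from $(ii)$. \qed

\section{Preliminaries for the proof of Theorem 1.1, part $(ii)$}\label{sec:prelim}

A \emph{window} $W$ is a rectangle of cells, and its \emph{rim} is its outermost
layer. A \emph{joint} is a pair of adjacent cells of $W$. A \emph{patch} on $W$ puts
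an oriented piece on each cell of $W$, using no piece twice. Patches are not random:
they specify pieces by their planted positions, without reference to jigs. A patch is
\emph{feasible} if the two sides that meet at each joint fit. The restriction of a
solution to a window is a feasible patch. Feasibility does not depend on where the
window lies, so in union bounds we identify windows of the same dimensions.

Fix a patch. A joint is \emph{old} if the sides that meet there are partners.
Otherwise the joint and these two sides are \emph{new}. The \emph{motion} $g_x$ of a
cell $x$ is the orientation-preserving isometry of the plane that returns the piece on
$x$ to its planted position and orientation. A joint $xy$ is old precisely when
$g_x=g_y$. The components into which the old joints connect $W$ are the
\emph{regions}. All cells of a region have the same motion, so the new joints are
exactly those between different regions.

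An edge of the planted assembly is \emph{exposed} if it carries a new side. Call two
cells \emph{linked} if they form an old joint, or if a new side of one is the partner
of a new side of the other. The components of $W$ under this relation are the
\emph{clusters}, and each of them is a union of regions. The one or two new sides on
an exposed edge lie in a common cluster, which is said to \emph{own} that edge.

The \emph{pattern} of the patch records which sides are new and which pairs of new
sides are partners. Here a side is named only by its cell in $W$ and the direction it
faces, so there are $4|W|$ names. The pattern determines the regions, the clusters and
the number of exposed edges that each cluster owns.

\begin{lemma}\label{lem:prob}
Fix a set $S$ of pieces and a pattern with $C$ clusters and $V$ exposed edges. The
probability that there is a feasible patch with this pattern and with all its pieces
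in $S$ is at most
\[
(4|S|)^{C}q^{-V/2}.
\]
\end{lemma}

\begin{proof}
Given the pattern, the oriented piece on a cell determines the oriented piece on
every cell linked to it. So there are at most $(4|S|)^C$ patches to consider.

Fix one of them. Form a graph on the $V$ exposed edges by making, for each new joint,
the edges that carry its two sides adjacent. These two edges are distinct, because the
sides are not partners. Hence every component has at least two vertices, and there are
at most $V/2$ components. If the patch is feasible, the jigs on one edge of a
component determine those on all its other edges. As edges are carved independently,
this has probability at most $q^{-(V-V/2)}$.
\end{proof}

A finite set of cells that meets $a$ rows and $b$ columns has perimeter at least
$2a+2b$. In particular, if it has two or more cells, its perimeter is at least six.

\begin{lemma}\label{lem:own}
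The following hold in every patch.
\begin{enumerate}[label=(\alph*)]
\item If $d$ joints leave a region, then the cluster containing it owns at least $d$
exposed edges.
\item A cluster that avoids the rim and has two or more cells owns at least six
exposed edges.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $d$ joints are new, and the motion of the region takes the $d$ sides that it
presents to them to $d$ distinct edges.

(b) In the planted assembly, the pieces of the cluster cover a set of perimeter at
least six. Each edge on this perimeter carries a side of one of these pieces. That
side lies at a joint of the patch, as the cluster avoids the rim. The joint is new,
since otherwise the piece across the edge would be in the cluster too.
\end{proof}

A \emph{single} is a cluster consisting of one cell that is not on the rim. Its four
joints are new, so it owns exactly four exposed edges. For a given pattern we write
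\begin{align*}
m&=\text{the number of singles},\\
c&=\text{the number of other clusters},\\
t&=\text{the number of exposed edges owned by these other clusters}.
\end{align*}
Thus $C=m+c$ and $V=4m+t$. The point of the next bound is that it does not involve
$m$.

\begin{lemma}\label{lem:count}
At most $(4|W|)^{2t}$ patterns on $W$ have a given value of $t$.
\end{lemma}

\begin{proof}
For each of the $t$ edges, list the names of the two new sides on it, repeating the
name if there is only one. There are at most $(4|W|)^{2t}$ such lists, and we claim
that the list determines the pattern. A joint has exactly one of its sides listed if
and only if exactly one of its cells is a single. No cell of the rim is a single, so
by walking in from the rim we find all the singles. The unlisted new sides are the
sides of the singles, and none of them is the partner of a new side.
\end{proof}

Finally, we dispose of duplicate pieces, as in \cite{Mar}. A \emph{plug} of an
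assembly is a cell $x$ with four neighbors on the board, all of which have the same
motion $g\neq g_x$.

\begin{lemma}\label{lem:plug}
Every solution is similar to a solution without plugs.
\end{lemma}

\begin{proof}
Among the solutions that display a given carving, take one with the most old joints,
and suppose that $x$ is a plug. Let $p$ be the piece whose planted cell is $g(x)$. The
partners of all four sides of $p$ face $x$, so every joint involving $p$ is at present
new, as is every joint at $x$. If $p$ were placed on $x$ with motion $g$, it would form
four old joints, and so would show the same jigs as the piece now on $x$. We may
therefore exchange these two pieces (or just turn $p$, if they are the same piece)
without changing the displayed carving. This gains four old joints and loses none, a
contradiction.
\end{proof}

\section{Proof of Theorem 1.1, part $(ii)$}\label{sec:ii}

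Let $q\geq(2+\varepsilon)n$, and put $\delta=(\ln n)^{-2}$ and
$k=\lceil(\ln n)^3\rceil$. All we use about these parameters is that, for large $n$,
\begin{equation}\label{eq:par}
(1+\delta)^{k-1}>2(2k+1)^2,\qquad q\geq(2n)^{1+4\delta},\qquad
k^5(2n)^{2\delta-1/6}=o(1).
\end{equation}
By Lemma~\ref{lem:plug}, it is enough to show that, with high probability, every
solution without plugs is a rotation of the planted assembly. The \emph{depth} of a
cell of the board is the number of layers outside it, so that the outermost cells have
depth $0$. We rule out new joints in three steps, working from the inside out.

\medskip\noindent
\textbf{Step 1: The interior.}
Call a pattern \emph{lean} if
\[
t\geq1\qquad\text{and}\qquad c\leq \frac t6+\delta V.
\]

\begin{lemma}\label{lem:grow}
Suppose that an assembly without plugs has a new joint at a cell $x$ of depth at least
$k$. Let $W_r$ be the window of side $2r+1$ centered at $x$. Then for some $r\leq k$,
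the restriction of the assembly to $W_r$ has a lean pattern.
\end{lemma}

\begin{proof}
Let $E_r$ be the number of new joints of $W_r$. We have $E_1\geq1$ and
$E_k\leq2(2k+1)^2$, so by \eqref{eq:par} there is an $r$ with $2\leq r\leq k$ and
$E_r\leq(1+\delta)E_{r-1}$. Consider the patch on $W_r$. It has $2E_r$ new sides, at
most two on each exposed edge, so $E_r\leq V$. Hence the number $b$ of new joints
between two cells of the rim satisfies
\[
b\leq E_r-E_{r-1}\leq\delta V.
\]
There is more than one region, so some joint leaves the region of a rim cell, and
$t\geq1$ by Lemma~\ref{lem:own}(a). By Lemma~\ref{lem:own}(b), each of the $c$
clusters that are not singles either meets the rim or owns at least six exposed edges.

If $b\geq1$, the new joints cut the rim into $b$ arcs, each contained in a region.
So at most $b$ clusters meet the rim, and $c\leq t/6+b\leq t/6+\delta V$.

If $b=0$, the rim lies in one region $R$. The set $W_r\setminus R$ is not empty, and it
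is not just one cell, as that cell would be a plug. So its perimeter is at least six,
which means that at least six joints leave $R$. By Lemma~\ref{lem:own}(a), the one
cluster meeting the rim also owns at least six exposed edges, and $c\leq t/6$.
\end{proof}

\begin{lemma}\label{lem:lean}
With high probability, no feasible patch on a square window of side $2r+1$, with
$1\leq r\leq k$, has a lean pattern.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:prob} with $S$ the set of all pieces. A given lean pattern has
$C\leq m+t/6+\delta(4m+t)$, so it belongs to a feasible patch with probability at most
\[
(4n^2)^{C}q^{-2m-t/2}
\leq\left(\frac{(2n)^{1+4\delta}}{q}\right)^{2m}
\left(\frac{(2n)^{1/3+2\delta}}{q^{1/2}}\right)^{t}
\leq(2n)^{(2\delta-1/6)t},
\]
where we used $q\geq(2n)^{1+4\delta}\geq2n$. We sum over $r$, and over patterns by means
of Lemma~\ref{lem:count}. The total is at most
\[
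k\sum_{t\geq1}\Bigl(16(2k+1)^4(2n)^{2\delta-1/6}\Bigr)^{t},
\]
which is $o(1)$ by \eqref{eq:par}.
\end{proof}

Together, the two lemmas show that, with high probability,
\begin{equation}\label{eq:interior}
\text{no solution without plugs has a new joint at a cell of depth at least $k$.}
\end{equation}

\medskip\noindent
\textbf{Step 2: The outer layers.}
Let $S$ now be the set of pieces whose planted cells have depth less than $2k+2$, so
that $|S|\leq8(k+1)n$. The \emph{middle joint} of a $2\times3$ or $3\times2$ window is
the joint between its two non-corner cells.

\begin{lemma}\label{lem:small}
With high probability, no feasible patch on a $2\times3$ or $3\times2$ window has all
its pieces in $S$ and a new middle joint.
\end{lemma}

\begin{proof}
If the middle joint $xy$ is new, then $x$ and $y$ are in different regions. The six
cells lie on a cycle, so at least two joints leave each region. There are three paths
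from $x$ to $y$ with no joint in common, so at least three joints leave the region of
$x$. Lemma~\ref{lem:own}(a) now gives $V\geq2C+1$. As $C\leq6$ and there are $O(1)$
patterns, Lemma~\ref{lem:prob} bounds the probability in question by
\[
O(1)\cdot\max_{C\leq 6}\left(\frac{4|S|}{q}\right)^{C}q^{-1/2}=O(k^6n^{-1/2})=o(1).
\qedhere
\]
\end{proof}

Assume \eqref{eq:interior} and the conclusion of Lemma~\ref{lem:small}, and let $A$ be a
solution without plugs. The cells of depth greater than $k$ form a square of side
$n-2k-2$ and have a common motion. Their pieces therefore fill a square of the same
size in the planted assembly, and any such square contains all cells of depth at least
$2k+2$. It follows that every piece that $A$ places at depth at most $k$ belongs to
$S$.

Now take any joint with a cell of positive depth. It is the middle joint of a
$2\times3$ or $3\times2$ window on the board. If it were new, both its cells would
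have depth less than $k$ by \eqref{eq:interior}. All six cells would then have depth
at most $k$, and so hold pieces from $S$, contrary to Lemma~\ref{lem:small}. Thus all
such joints are old.

These joints connect all cells other than the four corners, which consequently have a
common motion. It maps them into the board. Since they meet all $n$ rows and all $n$
columns, it must be a rotation of the board. So $A$ agrees with a rotation of the
planted assembly except possibly at the corners.

\medskip\noindent
\textbf{Step 3: The corners.}
Only $4\cdot4!\cdot4^4$ assemblies have this form. Each of them that has a new joint is
a solution with probability at most $1/q$, because the two sides at that joint lie on
different edges. Hence, with high probability, every solution without plugs has only
old joints, and so is a rotation of the planted assembly. \qed

\begin{remark}
The conditions \eqref{eq:par} also hold for $\delta=n^{-1/32}$,
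$k=\lceil n^{1/31}\rceil$ and $q\geq2n+n^{0.97}$, since then
$(2n)^{1+4\delta}=2n+O(n^{31/32}\ln n)$. The same proof therefore gives part $(ii)$
for all $q\geq2n+n^{0.97}$.
\end{remark}

\end{document}
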